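\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.2cm,right=3.2cm,top=3.2cm,bottom=3.2cm]{geometry}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\def\Ai{$A_\infty$}
\def\lto{\longrightarrow}
\def\leq{\leqslant}
\def\geq{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{Unique factorization of filtered $A_\infty$-algebras}
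\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove unique factorization and cancellation for the tensor product of compact, connected, filtered $A_\infty$-algebras over an algebraically closed field of characteristic zero, provided the unit splits off the Hochschild complex. The algebras may be curved and need not be augmented. This gives a converse to the K\"unneth Theorem in Lagrangian Floer theory: the Fukaya algebra of a product determines the prime factors of the Fukaya algebras of the Lagrangians being multiplied. As a second application we show that every formal power series is a Thom--Sebastiani sum of indecomposable ones in a unique way.
\end{abstract}

\section{Introduction}

In this paper we ask whether a tensor product of filtered \Ai-algebras remembers its factors. Fukaya, Oh, Ohta and Ono \cite{FOOO} attach such an algebra $\cF(L)$ to every compact, relatively spin Lagrangian submanifold $L$. Amorim constructed their tensor product in \cite{Am} and proved in \cite{Am2} the K\"unneth Theorem
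\begin{equation}\label{kunneth}
\cF(L_1\times L_2)\simeq\cF(L_1)\otimes\cF(L_2).
\end{equation}
This computes the Floer theory of a product from that of its factors. To tell two products apart one needs the opposite direction. For instance, if the Fukaya algebra distinguishes $L_1$ from $L_2$, does it also distinguish $L_1\times L$ from $L_2\times L$?

Questions of this type have a long history. Unique factorization was proved by Ephraim \cite{Eph} for reduced irreducible analytic germs, by Hauser and M\"uller \cite{HM} for formal germs, and by Body and Douglas \cite{BD} for rational homotopy types with positive weights. For finite dimensional algebras see Horst \cite{Hor} and N\"usken \cite{Nus}. A germ, a pointed space or an augmented algebra is a retract of any product in which it appears, so two decompositions can be compared by composing inclusions and projections. For filtered \Ai-algebras these maps are missing. Curvature in $B$ obstructs the inclusion $A\to A\otimes B$, and a relation such as $\theta^2=Te$ in $B$ obstructs the projection $A\otimes B\to A$. Both phenomena are produced by holomorphic disks.

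Some hypothesis is needed, since tensoring with an algebra whose Floer cohomology vanishes can destroy information (Remark \ref{sharp}). We call $A$ \emph{essential} if its unit splits off its Hochschild cochain complex; the precise statement is Definition \ref{essential}. The definition does not refer to bounding cochains. By Proposition \ref{examples} it holds in each of the following cases:
\begin{itemize}
\setlength{\itemsep}{0pt}
\item $A$ is monotone and has non-zero Floer cohomology;
\item $A$ is graded and has a bounding cochain;
\item $A$ has a bounding cochain whose Floer cohomology has the maximal rank.
\end{itemize}
One can always move a multiple of the unit from the curvature of one factor to the curvature of another. We therefore write $A\approx B$ if $A$ and $B$ become quasi-isomorphic after adding such a multiple to $\m_0^B$. We say $A$ is \emph{trivial} if $A\approx\KK$, and \emph{prime} if it is neither trivial nor quasi-isomorphic to a product of two non-trivial algebras. Our main result is

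\begin{thm}\label{main}
Let $\KK$ be an algebraically closed field of characteristic zero. The following hold for compact, connected, essential filtered \Ai-algebras over $\KK$.
\begin{enumerate}
\item If $A_1\otimes A_2\approx B_1\otimes B_2$, there are algebras $C_{ij}$ in the same class such that
$$A_i\approx C_{i1}\otimes C_{i2},\qquad B_j\approx C_{1j}\otimes C_{2j}.$$
\item Every non-trivial algebra is a tensor product of primes, and these are unique up to order and $\approx$.
\item If $A\otimes C\simeq B\otimes C$ then $A\simeq B$.
\end{enumerate}
\end{thm}

Together with (\ref{kunneth}) this answers the question above.

\begin{thm}\label{lagr}
Let $L_1\subset M_1$, $L_2\subset M_2$ and $L\subset M$ be compact, connected, relatively spin Lagrangians whose Fukaya algebras, with complex coefficients, are essential. If $\cF(L_1\times L)\simeq\cF(L_2\times L)$ then $\cF(L_1)\simeq\cF(L_2)$. In particular, this holds if a symplectomorphism $M_1\times M\to M_2\times M$ takes $L_1\times L$ to $L_2\times L$ and preserves the relative spin structures.
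\end{thm}

Theorem \ref{main} also has a consequence on the other side of mirror symmetry. We consider power series over $\KK$, in finitely many variables, with no constant or linear term. Write $f\sim g$ if they differ by a formal change of coordinates, and let $f\oplus g=f(x)+g(y)$ be the Thom--Sebastiani sum. We say $f$ is \emph{indecomposable} if it is not equivalent to a sum of two series in non-empty sets of variables.

\begin{thm}\label{TS}
If $f_1\oplus\cdots\oplus f_r\sim g_1\oplus\cdots\oplus g_s$ with all the summands indecomposable, then $r=s$ and, after reordering, $f_i\sim g_i$. In particular $f\oplus h\sim g\oplus h$ implies $f\sim g$. This cancellation law also holds for holomorphic germs and holomorphic changes of coordinates.
\end{thm}

The singularities need not be isolated. For quadratic forms the statement is classical, and for forms of higher degree it is due to Harrison \cite{Har}. We have not found the general case in the literature.

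The proof of Theorem \ref{main} replaces the missing projections by symmetries. A decomposition $C\simeq A_1\otimes A_2$ gives an action of the symmetric group on $C^{\otimes N}$, which permutes the copies of $A_1$ only. If two decompositions of $C$ are not aligned, the two actions generate an infinite group, already for $N=2$ or $N=3$. Its Zariski closure then has a non-zero Lie algebra. Derivations, unlike automorphisms, can be restricted from $C^{\otimes N}$ to $C$, and we use them to rotate one decomposition until it is aligned with the other. A common refinement is then built order by order. In this last step we adapt an idea of Campos, Petersen, Robert-Nicoud and Wierstra \cite[Section 1]{CPRW}, who use a retraction of deformation complexes to descend gauge equivalences.

In Section 2 we set up a filtration on Hochschild cochains and study essential algebras. Section 3 contains a criterion for recognizing tensor products. In Section 4 we align two decompositions, and in Section 5 we construct the refinement and prove Theorem \ref{main}. The applications are in Section 6.

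\vspace{.3cm}

\noindent{\bf Conventions:}
We use the definitions and signs of \cite[Section 2]{Am}. We fix a discrete submonoid $G\subset\mathbb{R}_{\geq0}\times2\mathbb{Z}$, with projections $E$ and $\mu$, and all algebras and maps are $G$-gapped. Any finite collection of algebras and maps is gapped for a common $G$. We write $\Lambda$ for the ring of formal sums $\sum_{\beta\in G}a_\beta T^\beta$ with $a_\beta\in\KK$, where $T^\beta$ has degree $\mu(\beta)$. Algebras and homomorphisms are unital, but homomorphisms need not be strict.

An algebra $A$ is \emph{compact} if $H=H^*(A,\m_{1,0})$ is finite dimensional. It is \emph{connected} if $H^0=\KK$ and $H^j=0$ for $j<0$. From now on an \emph{algebra} is a compact, connected, filtered \Ai-algebra. Unless stated otherwise we replace it by a canonical model, so that $\m_{1,0}=0$ \cite[Proposition 2.12]{Am}. Quasi-isomorphisms between canonical models are isomorphisms.

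\section{Filtered \Ai-algebras}

\subsection{Weights}

By a \emph{base} we mean a finite dimensional, connected, graded associative algebra $S$ with a second grading, called \emph{length}, such that $S$ is generated by its part $V$ of length one. We denote the unit by $e$ and the augmentation by $\varepsilon_0:S\to\KK e$.

Let $A$ be an algebra, with product $(-1)^{|a|}\m_{2,0}(a,b)$, and let $\mathfrak{n}=A^{>0}$. Then $\gr A=\bigoplus_j\mathfrak{n}^j/\mathfrak{n}^{j+1}$ is a base. We choose a splitting of the filtration and identify $A$ with $\gr A$ as a graded vector space. Accordingly, a \emph{structure} on a base $S$ is an algebra $(S,\m)$ with unit $e$ whose product is that of $S$ plus terms which increase length.

Let $BS=\bigoplus_{k\geq0}S[1]^{\otimes k}$ be the coalgebra of words in $S$. A \emph{cochain} of degree $d$ is a family of maps $\xi_{k,\beta}:S^{\otimes k}\to S$ of degree $d+1-k-\mu(\beta)$, for $k\geq0$ and $\beta\in G$. It extends to a coderivation $\hat\xi$ of the completion of $BS\otimes\Lambda$, and the commutator of coderivations defines a bracket on cochains. A cochain is \emph{normalized} if it vanishes whenever one input is $e$. Normalized cochains form a $\Lambda$-module $\cC(S)$. For a structure $A=(S,\m)$ the differential $[\m,-]$ turns it into the Hochschild complex $\cC(A)$.

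The cochains $\lambda e$, with $\lambda\in\Lambda$ and no inputs, commute with $\m$ and with every normalized cochain. When $\lambda$ has degree two we call $\lambda e$ a \emph{constant}. Adding a constant to $\m$ gives another structure with the same Hochschild complex.

Only finitely many bases will occur in any argument. Let $\ell\geq1$ bound their lengths, and choose $c,\eta>0$ such that
$$3\eta\ell<c,\qquad 2c<E(\beta)\ \text{ for all }\beta\neq0.$$
A component of $\xi_{k,\beta}$ which changes the total length by $s$ is given the \emph{weight}
$$(k-1)c+\eta s+E(\beta).$$
Weights add under composition. Since $s\geq-k\ell$, the weight is at least $E(\beta)-c+k(c-\eta\ell)$. This has three consequences.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item Only finitely many pairs $(k,\beta)$ occur below any given weight.
\item A structure is a sum $\m=\sum_{t\geq0}\m_{[t]}$, where $\m_{[t]}$ has weight $c+t$. The term $\m_{[0]}$ is the product of $S$ and the others are normalized. We call $t$ the \emph{order}. The possible orders form a discrete set.
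\item The components of an isomorphism of structures have non-negative weight. The component of weight zero is the induced isomorphism of bases.
\end{itemize}

Let $\cG$ be the group of coalgebra automorphisms given by unital families $F_{k,\beta}$ of degree zero and non-negative weight, with invertible component of weight zero. It acts on cochains by conjugation and fixes $\Lambda e$. An isomorphism from $\m$ to $\m'$ is an element $F\in\cG$ with $F\cdot\m=\m'$.

Let $\cU=\cU(S)\subset\cG$ be the subgroup where the component of weight zero is the identity. Its elements are the exponentials of the normalized cochains $\xi$ of degree zero and positive weight, and $e^{\hat\xi}\cdot\m=e^{\ad\xi}\m$. We say two structures on $S$ are \emph{$\cU$-equivalent} if, up to a constant, they lie in the same $\cU$-orbit.

Discarding the weights above $t$ gives an affine algebraic group $\cG_t$, which acts on the components of order at most $t$. We will use the following standard fact to pass to the limit.

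\begin{lem}\label{ML}
Let $X_t\subset\cG_t$ be cosets of closed subgroups, forming an inverse system. For each $t$ the images of the $X_{t'}$ in $X_t$ stabilize as $t'\to\infty$, and every point of the stable image lifts to $\varprojlim X_t$.
\end{lem}
\begin{proof}
The images are nested cosets of closed subgroups, so they stabilize. The stable images form a countable inverse system with surjective maps.
\end{proof}

\subsection{Shuffles and the tensor product}

Let $S=S_1\otimes\cdots\otimes S_r$ be a tensor product of bases. The shuffle product of words is a map of coalgebras
$$\Sh:BS_1\otimes\cdots\otimes BS_r\lto BS.$$
Composition with $\Sh$ gives a weight-preserving map $\Sh^*$ from $\cC(S)$ to the completed tensor product of the $\cC(S_i)$. We suppress a shift of degree in the latter.

\begin{lem}\label{EZ}
The map $\Sh^*$ is surjective, and its kernel is acyclic in each weight for the differential $[\m_{[0]},-]$.
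\end{lem}
\begin{proof}
The map $\Sh$ is injective on words in elements of positive length, so $\Sh^*$ is surjective. Shuffles define a chain map from the tensor product of the normalized bar resolutions of the $S_i$ to the normalized bar resolution of $S$; see \cite[Chapter X]{Mac}. Both are projective resolutions of the bimodule $S$. Hence $\Sh^*$ is a quasi-isomorphism.
\end{proof}

We write $A\otimes B$ for the explicit model of the tensor product in \cite[Theorem 4.1]{Am}. It is a structure on $\gr A\otimes\gr B$, and
$$\m_0=\m_0^A\otimes e+e\otimes\m_0^B,\qquad\m_1=\m_1^A\otimes id+id\otimes\m_1^B.$$
For $n\geq2$, the operation $\m_n$ is a signed sum of terms $U^A\otimes W^B$. Here $U$ and $W$ are trees with $n$ leaves and $n$ internal vertices between them, each vertex having at least two inputs \cite[Proposition 4.3]{Am}. Call an element of $A^{>0}\otimes e$ an $A$-letter, and an element of $e\otimes B^{>0}$ a $B$-letter.

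\begin{lem}\label{commute}
The algebra $A\otimes B$ has the following properties.
\begin{itemize}
\item[{\bf(a)}] On a word containing both $A$-letters and $B$-letters, and nothing else, all the operations vanish except $\m_{2,0}$. The two kinds of letters commute for $\m_{2,0}$.
\item[{\bf(b)}] Insert an element $x\otimes y$ into a non-empty word of letters. Then $\m$ vanishes if both kinds of letters occur. It equals $\m^A(\ldots,x,\ldots)\otimes y$ if only $A$-letters occur, and $x\otimes\m^B(\ldots,y,\ldots)$ if only $B$-letters occur, with the Koszul signs.
\item[{\bf(c)}] $\Sh^*:\cC(A\otimes B)\to\cC(A)\,\hat\otimes\,\cC(B)$ is a chain map.
\end{itemize}
\end{lem}
\begin{proof}
Parts (a) and (b) say that $A$ and $B$ are commuting subalgebras in the sense of \cite[Definition 5.2]{Am}. This is checked, with signs, in the proof of \cite[Proposition 6.9]{Am}, by an argument which uses only the unit axioms. We recall it. A tree with $j$ unit inputs acts by zero unless it has at least $j$ binary vertices, or it is binary and all its inputs are units.

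In (a) the two trees receive $n$ units, so both are binary and $n=2$. In (b) they receive at least $n-1$ units, so one is binary and the other is a corolla. If both kinds of letters occur, the corolla has $n\geq3$ inputs, one of them a unit, and the term vanishes. Otherwise the surviving term is the one stated.

For (c) write $[\m,\xi]=\m\circ\hat\xi-(-1)^{|\xi|}\xi\circ\hat\m$. By (a) and (b) we have $\hat\m\circ\Sh=\Sh\circ(\hat\m^A\otimes1+1\otimes\hat\m^B)$, which takes care of the second term. Since $\Sh$ is a map of coalgebras, the first term evaluated on a shuffle is a sum of expressions
$$\pm\,\m\big(\Sh(w'),\,\xi(\Sh(w'')),\,\Sh(w''')\big).$$
By (b) and the formula for $\m_1$, these add up to $\m^A$ applied to the first tensor factor of $\Sh^*\xi$ plus $\m^B$ applied to the second.
\end{proof}

\subsection{Essential algebras}

\begin{defn}\label{essential}
An algebra $A$ is \emph{essential} if there is a $\Lambda$-linear chain map $\varepsilon:\cC(A)\to\Lambda e$ of degree zero, with $\varepsilon(e)=e$, of the form
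$$\varepsilon(\xi)=\sum_{k,\beta}\varepsilon_{k,\beta}(\xi_k)\,T^\beta e.$$
Here the $\varepsilon_{k,\beta}$ are linear forms on $\Hom(A^{\otimes k},A)$, and there is a number $\kappa$ such that $\varepsilon_{k,\beta}=0$ whenever $k>\kappa E(\beta)$.
\end{defn}

For degree reasons $\varepsilon_{0,0}$ is the augmentation. If $c$ is small enough, all the other terms raise the weight. Conversely, a map which does not lower weights satisfies the last condition, with $\kappa=(c-\eta\ell)^{-1}$. It follows that being essential is invariant under isomorphism. We always take $c$ so small that $\varepsilon=\varepsilon_0+(\text{terms raising the weight})$ for the essential algebras under discussion. Transport by $\cG$ preserves this form.

\begin{prop}\label{examples}
An algebra $A$ is essential in each of the following cases.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[{\bf(a)}] There is a bounding cochain $x$ with $\m_1^x=0$, that is, with Floer cohomology of rank $\dim A$.
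\item[{\bf(b)}] We have $\mu=0$ on $G$ and there is a bounding cochain.
\item[{\bf(c)}] We have $G=\mathbb{N}\beta_0$ with $\mu(\beta_0)=2$, and the Floer cohomology of $A$ is non-zero.
\end{itemize}
\end{prop}
\begin{proof}
Let $x$ be a bounding cochain. The map $\xi\mapsto\sum_k\xi_k(x,\ldots,x)$ is a chain map from $\cC(A)$ to $(A\otimes\Lambda,\m_1^x)$, because $\xi$ is normalized. It satisfies the bound on $k$, because $x$ has positive energy. So it is enough to find a $\Lambda$-linear form of degree zero on $A\otimes\Lambda$ which is $1$ on $e$ and kills the image of $\m_1^x$. In cases (a) and (b) the augmentation works.

In case (c), $\m_0$ is a constant for degree reasons, so we take $x=0$. Put $d=\sum_\beta\m_{1,\beta}$. The cohomology of $d$ is a non-zero ring with unit $e$, so $e$ is not exact. Choose a linear form $\phi$ on $A$, vanishing in odd degrees, with $\phi\circ d=0$ and $\phi(e)=1$. The form $a\mapsto\phi(a)T^{j\beta_0}$, for $a\in A^{2j}$, has the required properties.
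\end{proof}

\begin{lem}\label{restrict}
Let $A$ and $B$ be algebras.
\begin{itemize}
\item[{\bf(a)}] $A\otimes B$ is essential if and only if $A$ and $B$ are.
\item[{\bf(b)}] If $B$ is essential, there is a $\Lambda$-linear chain map $\rho:\cC(A\otimes B)\to\cC(A)$ with $\rho(e)=e$. It is the sum of
$$\rho_0(\xi)=(id\otimes\varepsilon_0)\circ\xi|_{BA}$$
and terms which raise the weight.
\end{itemize}
\end{lem}
\begin{proof}
For (b) take $\rho=(id\otimes\varepsilon^B)\circ\Sh^*$. If $A$ is also essential, $\varepsilon^A\circ\rho$ shows that $A\otimes B$ is essential.

Conversely, suppose $A\otimes B$ is essential, and write $\delta$ for the full differentials. By Lemma \ref{EZ} there is a $\Lambda$-linear contraction $h$ of $(\Ker\Sh^*,[\m_{[0]},-])$, of weight $-c$. The operator $\delta h+h\delta$ is the identity plus terms raising the weight. Hence $h'=h(\delta h+h\delta)^{-1}$ is a contraction of $(\Ker\Sh^*,\delta)$.

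Choose a $\Lambda$-linear, weight-preserving section $s_0$ of $\Sh^*$ with $s_0(e\otimes e)=e$. Then $s=s_0-h'(\delta s_0-s_0\delta)$ is a chain map which does not lower weights, and $s(e\otimes e)=e$. The map $\xi\mapsto\varepsilon(s(\xi\otimes e))$ shows that $A$ is essential, and $B$ is treated in the same way.
\end{proof}

\begin{lem}\label{constants}
If $(S,\m)$ is essential and isomorphic to $(S,\m+\lambda e)$, then $\lambda=0$.
\end{lem}
\begin{proof}
Fix $t$ and work in orders at most $t$. The elements $F\in\cG_t$ for which $F\cdot\m-\m$ is a constant form a closed subgroup. Since $\cG$ fixes constants, $F\mapsto F\cdot\m-\m$ is a homomorphism from this subgroup to a vector group. Its differential sends $\xi$ to the constant $[\xi,\m]$, and applying $\varepsilon$ shows that this constant is zero. In characteristic zero the homomorphism then has finite image, so it is trivial. Now let $t\to\infty$.
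\end{proof}

\section{Recognizing tensor products}

In this section we prove a variant of the criterion in \cite[Theorem 5.3]{Am}. It asks only for a condition on shuffles, and it can be applied one order at a time. Let $S=S_1\otimes\cdots\otimes S_r$.

\begin{defn}
A structure $\m$ on $S$ is \emph{split in order $t$} if there are cochains $\m^i_{[t]}$ on $S_i$ such that
\begin{equation}\label{split}
\hat\m_{[t]}\circ\Sh=\Sh\circ\sum_i\big(1\otimes\cdots\otimes\hat\m^i_{[t]}\otimes\cdots\otimes1\big).
\end{equation}
We call the $\m^i_{[t]}$ the \emph{factors} of $\m$ in order $t$.
\end{defn}

Both sides of (\ref{split}) are coderivations along $\Sh$, so they are determined by their projections to $S$. Thus the condition says three things:
\begin{itemize}
\setlength{\itemsep}{0pt}
\item $\m_{[t]}\circ\Sh$ vanishes when at least two of the words are non-empty;
\item $\m_{[t]}$ sends non-empty words in $S_i$ to $S_i$;
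\item the curvature term of $\m_{[t]}$ lies in $\sum_iS_i$.
\end{itemize}
The factors are unique up to constants. Every structure is split in order zero.

By Lemma \ref{commute}, $A\otimes B$ is split in all orders with factors $A$ and $B$. The shuffle product is associative and commutative. So if $A$ and $B$ are themselves split in order $t$, then $A\otimes B$ is split in order $t$ along the finer decomposition.

\begin{lem}\label{unique}
Let $0<\tau\leq\infty$, and let $\m$ and $\m'$ be structures which are split in all orders $t<\tau$, with the same factors. Then there is $F\in\cU$ such that $\m''=F\cdot\m'$ agrees with $\m$ in all orders $t<\tau$. If $\tau$ is finite we can also ensure that $\m''_{[\tau]}\circ\Sh=\m'_{[\tau]}\circ\Sh$.
\end{lem}
\begin{proof}
Suppose $\m$ and $\m'$ agree below some order $t$, with $0<t<\tau$, and put $d=\m'_{[t]}-\m_{[t]}$. The \Ai-equations give $[\m_{[0]},d]=0$, and $d\circ\Sh=0$ by assumption. By Lemma \ref{EZ}, $d=[\m_{[0]},f]$ for a normalized cochain $f$ of degree zero and weight $t$ with $f\circ\Sh=0$. Then $e^{\ad f}\m'$ agrees with $\m$ in orders at most $t$.

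We have $\hat f\circ\Sh=0$, so $e^{\pm\hat f}\circ\Sh=\Sh$. Therefore
$$\big(e^{\hat f}\hat\m'e^{-\hat f}\big)\circ\Sh=e^{\hat f}\circ\hat\m'\circ\Sh.$$
By (\ref{split}), the terms of $\hat\m'\circ\Sh$ of order less than $\tau$ take values in the image of $\Sh$, which $e^{\hat f}$ fixes. Hence $\m'\circ\Sh$ is unchanged in orders at most $\tau$, and we can go on to the next order. If $\tau=\infty$, the product of the exponentials converges because their weights tend to infinity.
\end{proof}

\begin{cor}\label{criterion}
\begin{itemize}
\item[{\bf(a)}] If $\m$ is split in all orders, its factors are structures $A_i$ on the $S_i$, and $\m$ lies in the $\cU$-orbit of $A_1\otimes\cdots\otimes A_r$, for any bracketing.
\item[{\bf(b)}] If $A_1$ and $A_1'$ lie in the same $\cU(S_1)$-orbit, then $A_1\otimes A_2$ and $A_1'\otimes A_2$ lie in the same $\cU(S_1\otimes S_2)$-orbit. The same holds for the second factor.
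\end{itemize}
\end{cor}
\begin{proof}
For (a), apply (\ref{split}) twice and use $\hat\m^2=0$. This gives the \Ai-equations with at least one input for each $\m^i$, as well as $\sum_i\m_1^i(\m_0^i)=0$. The summands are odd and lie in different factors, so each of them vanishes. Now apply Lemma \ref{unique} with $\tau=\infty$.

For (b), write $\m^{A_1'}=e^{\ad\xi}\m^{A_1}$. Since $\Sh^*$ is surjective, there is a normalized cochain $\zeta$ on $S_1\otimes S_2$, of positive weight, with $\hat\zeta\circ\Sh=\Sh\circ(\hat\xi\otimes1)$. Then $e^{\ad\zeta}\m^{A_1\otimes A_2}$ is split in all orders with factors $A_1'$ and $A_2$, and (a) applies.
\end{proof}

\section{Decompositions and automorphisms}

Let $C$ be an essential algebra with base $S$, and let $V$ be the part of $S$ of length one. An isomorphism $C\simeq A_1\otimes A_2$ induces a decomposition $V=V_1\oplus V_2$. We call the projection onto $V_1$ along $V_2$ the \emph{idempotent} of the decomposition. Our goal in this section is to make the idempotents of two decompositions commute.

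\subsection{Symmetries of tensor powers}

Let $\Gamma(C)\subset GL(V)$ be the image of the automorphism group of $C$. Composing a decomposition with an automorphism conjugates its idempotent by an element of $\Gamma(C)$ and does not change its factors. A \emph{derivation} of $C$ is a cocycle in $\cC(C)$ of degree zero and non-negative weight. Its component of weight zero acts on $V$.

\begin{lem}\label{lie}
The subgroup $\Gamma(C)$ is closed, and $\Lie\Gamma(C)$ is the image in $\End(V)$ of the derivations of $C$.
\end{lem}
\begin{proof}
Let $X_t\subset\cG_t$ be the stabilizer of $\m$ in orders at most $t$. By Lemma \ref{ML}, $\Gamma(C)$ is the image of $X_t$ for all large $t$, so it is closed. In characteristic zero $\Lie X_t$ consists of the cochains $\xi$ with $[\xi,\m]=0$ in orders at most $t$, and it surjects onto the Lie algebra of the image of $X_t$. The $\Lie X_t$ are finite dimensional, so their images stabilize too. Every element of the stable image lifts to a derivation.
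\end{proof}

The part of length one of $S^{\otimes N}$ is $V\otimes\KK^N$. We regard its endomorphisms as $N\times N$ matrices of blocks in $\End(V)$.

\begin{lem}\label{swap}
\begin{itemize}
\item[{\bf(a)}] If $p$ is the idempotent of a decomposition and $\sigma$ is a permutation matrix, then $p\otimes\sigma+(1-p)\otimes1$ lies in $\Gamma(C^{\otimes N})$.
\item[{\bf(b)}] The diagonal blocks of an element of $\Lie\Gamma(C^{\otimes N})$ lie in $\Lie\Gamma(C)$.
\end{itemize}
\end{lem}
\begin{proof}
Use the decomposition to identify $S$ with $\gr A_1\otimes\gr A_2$. By Corollary \ref{criterion}(b), $C^{\otimes N}$ lies in the $\cU$-orbit of $(A_1\otimes A_2)^{\otimes N}$, which is split along $2N$ factors. The automorphism of $S^{\otimes N}$ permuting the copies of $\gr A_1$ takes this structure to another one, split with the same factors. By Corollary \ref{criterion}(a) the two lie in the same $\cU$-orbit. Since $\cU$ acts trivially on $V\otimes\KK^N$, this proves (a).

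For (b), conjugating by a permutation (the case $p=1$) reduces us to the first block. Lift the given element to a derivation of $C\otimes C^{\otimes(N-1)}$, using Lemma \ref{lie}. The map $\rho$ of Lemma \ref{restrict} sends it to a derivation of $C$, which acts on $V$ by the first diagonal block.
\end{proof}

\subsection{Two idempotents}

We recall some elementary identities. Given two idempotent matrices $p$ and $q$, put
$$u=1-2p,\qquad g=(1-2p)(1-2q),\qquad z=(p-q)^2.$$
Then $z$ commutes with $p$ and $q$, and
\begin{equation}\label{two}
\begin{gathered}
pqp=(1-z)p,\qquad qpq=(1-z)q,\qquad ugu=g^{-1},\\
g+g^{-1}=2-4z,\qquad g-g^{-1}=4[p,q].
\end{gathered}
\end{equation}
In particular $p$ and $q$ commute if and only if $g^2=1$.

Let $D(g)$ be the identity component of the Zariski closure of the group generated by $g$. It is trivial exactly when $g$ has finite order. Its elements are polynomials in $g$, and conjugation by $u$ inverts them. So an element of $\Lie D(g)$ is a polynomial in $g$ which changes sign when $g$ is replaced by $g^{-1}$. By (\ref{two}) this gives
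\begin{equation}\label{lieD}
\Lie D(g)\subset\KK[z]\cdot[p,q].
\end{equation}
Finally, suppose $h\in\KK[g]$ is invertible and $uhu=h^{-1}$. Then replacing $q$ by $hqh^{-1}$ replaces $g$ by $gh^{-2}$.

\begin{prop}\label{align}
Let $p$ and $q$ be the idempotents of two decompositions of an essential algebra $C$. Then some $\Gamma(C)$-conjugate of $q$ commutes with $p$.
\end{prop}
\begin{proof}
Let $W\subset V$ be the generalized eigenspace of $g^2$ for the eigenvalue $1$. Replace $q$ by a conjugate for which $\dim W$ is as large as possible.

\emph{Step 1: we may assume $g$ has finite order.} Decompose $V\otimes\KK^2$ into its symmetric and antisymmetric parts. By Lemma \ref{swap}(a), $\Gamma(C^{\otimes2})$ contains $1\oplus(1-2p)$ and $1\oplus(1-2q)$, and hence $1\oplus g$. So its Lie algebra contains $0\oplus X$ for every $X\in\Lie D(g)$. The diagonal blocks of this matrix are $X/2$. Lemma \ref{swap}(b) now gives $D(g)\subset\Gamma(C)$.

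Choose $n\geq1$ with $g^n\in D(g)$. The connected commutative group $D(g)$ is divisible, so $g^n=h^{2n}$ for some $h\in D(g)$. Conjugating $q$ by $h$ replaces $g$ by $gh^{-2}$, which has finite order. The group $D(g)=D(g^2)$ acts unipotently on $W$, so $\dim W$ does not decrease.

Now $g$ is semisimple and $W=\Ker(g^2-1)$. Let $W'$ be the sum of the other eigenspaces of $g$. Both $W$ and $W'$ are stable under $p$ and $q$, and $[p,q]$ is zero on $W$ and invertible on $W'$. We assume $W'\neq0$ and look for a contradiction.

\emph{Step 2: $\Lie\Gamma(C)$ contains a non-zero element of $\KK[z]\cdot[p,q]$.} An eigenvalue of $z$ on $W'$ has the form $\nu=(2-\omega-\omega^{-1})/4$, where $\omega\neq\pm1$ is a root of unity. All the Galois conjugates of $\nu$ are real and lie strictly between $0$ and $1$. Its norm is therefore not an integer, so $\nu$ is not an algebraic integer.

On $\KK^3$ consider the projections $\pi_1=\frac12(1-(12))$ and $\pi_2=\frac12(1-(23))$. They satisfy $\pi_1\pi_2\pi_1=\frac14\pi_1$ and $\pi_2\pi_1\pi_2=\frac14\pi_2$. The middle diagonal entries of $\pi_1\pi_2$ and of $\pi_2\pi_1$ are both $\frac14$. Put
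$$P=p\otimes\pi_1,\qquad Q=q\otimes\pi_2,\qquad R=(1-2P)(1-2Q),\qquad Z=(P-Q)^2.$$
By Lemma \ref{swap}(a), $R\in\Gamma(C^{\otimes3})$. From (\ref{two}) we get $ZP=P-PQP=\frac14(3+z)P$, and similarly for $Q$. Therefore
\begin{equation}\label{Z}
Z\,[P,Q]=\tfrac14(3+z)\,[P,Q].
\end{equation}
The middle diagonal block of $[P,Q]$ is $\frac14[p,q]$, so $[P,Q]$ is non-zero on $\Ker(z-\nu)\otimes\KK^3$. By (\ref{Z}), $R+R^{-1}=2-4Z$ has the eigenvalue $-1-\nu$. This is not an algebraic integer, so $R$ has infinite order.

Take a non-zero $X\in\Lie D(R)$. By (\ref{lieD}) and (\ref{Z}), $X=f(z)[P,Q]$ for some polynomial $f$. On a joint eigenspace of $p$ and $q$ in $W$, tensored with $\KK^3$, the operator $R$ acts by a permutation matrix. So $R$ has finite order on $W\otimes\KK^3$, and $X$ vanishes there. Hence $f(z)$ is non-zero on $W'$. The middle block $Y=\frac14f(z)[p,q]$ of $X$ is then non-zero, and it lies in $\Lie\Gamma(C)$ by Lemma \ref{swap}(b).

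\emph{Step 3: rotation.} Consider the algebraic group
$$H=\{h\in\Gamma(C)\cap\KK[g]\ :\ uhu=h^{-1},\ h|_W=1\}.$$
Its Lie algebra contains $Y$. So the identity component of $H$ acts on some eigenspace $\Ker(g-\omega)\subset W'$ through a non-trivial character, which must be surjective onto $\KK^*$. Choose $h\in H$ such that $h^2$ acts there by $\omega$. Conjugating $q$ by $h$ replaces $g$ by $gh^{-2}$, whose square is the identity on $W\oplus\Ker(g-\omega)$. This contradicts the maximality of $\dim W$.

Thus $W'=0$ and $g^2=1$.
\end{proof}

\section{Common refinement}

Suppose $A_1\otimes A_2\approx B_1\otimes B_2$, with all four algebras essential. After adding a constant to $B_1$ we have two decompositions of one essential algebra, with base $S$. By Proposition \ref{align} we may assume that their idempotents commute.

The bases $S_{i\bullet}=\gr A_i$ and $S_{\bullet j}=\gr B_j$ are subalgebras of $S$, generated by subspaces $V_{i\bullet}$ and $V_{\bullet j}$ of $V$. Since the idempotents commute, $V$ is the direct sum of the four subspaces $V_{ij}=V_{i\bullet}\cap V_{\bullet j}$. Let $S_{ij}$ be the subalgebra generated by $V_{ij}$.

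We have $S_{i1}\subset S_{\bullet1}$, $S_{i2}\subset S_{\bullet2}$ and $S=S_{\bullet1}\otimes S_{\bullet2}$. So multiplication embeds $S_{i1}\otimes S_{i2}$ in $S$ as the subalgebra generated by $V_{i\bullet}$. The same argument applies to the columns. Therefore
$$S_{i\bullet}=S_{i1}\otimes S_{i2},\qquad S_{\bullet j}=S_{1j}\otimes S_{2j},\qquad S=\bigotimes_{i,j}S_{ij}.$$
We write $\pi_{i\bullet}$ and $\pi_{ij}$ for the projections of $S$ onto $S_{i\bullet}$ and $S_{ij}$ given by the augmentations of the other factors.

The structures $\m=\m^{A_1\otimes A_2}$ and $\m'=\m^{B_1\otimes B_2}$ on $S$ are $\cU$-equivalent. By Corollary \ref{criterion}(b) this remains true if we replace any $A_i$ or $B_j$ by a $\cU$-equivalent structure. In what follows we work modulo constants. We say that the four algebras are \emph{compatible in order $t$} if, in that order, each $A_i$ is split along $S_{i1}\otimes S_{i2}$, each $B_j$ is split along $S_{1j}\otimes S_{2j}$, and $A_i$ and $B_j$ have the same factor on $S_{ij}$.

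\begin{lem}\label{step}
Suppose the four algebras are compatible in all orders less than $\tau$, where $\tau>0$. Then each $A_i$ is $\cU$-equivalent to a structure which agrees with it in orders less than $\tau$ and is split in order $\tau$, with factors
\begin{equation}\label{factors}
\pi_{ij}\circ\m^{B_j}_{[\tau]}\big|_{BS_{ij}},\qquad j=1,2.
\end{equation}
\end{lem}
\begin{proof}
In orders less than $\tau$, both $\m$ and $\m'$ are split along the four bases $S_{ij}$, with the same factors. Lemma \ref{unique} gives a structure $\m''$ in the $\cU$-orbit of $\m'$ which agrees with $\m$ in these orders and satisfies
\begin{equation}\label{same}
\m''_{[\tau]}\circ\Sh=\m'_{[\tau]}\circ\Sh,
\end{equation}
where $\Sh$ is the fourfold shuffle. Put $d=\m''_{[\tau]}-\m_{[\tau]}$.

There is a cochain $\xi$ of positive weight with $\m''=e^{\ad\xi}\m$ modulo constants. Thus
$$\m''-\m=\frac{e^{\ad\xi}-1}{\ad\xi}\,[\xi,\m].$$
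The operator on the right is the identity plus terms raising the weight, and it fixes constants. Hence $[\xi,\m]$ equals $d$, modulo constants and terms of order greater than $\tau$.

Now apply the chain map $\rho:\cC(A_1\otimes A_2)\to\cC(A_i)$ of Lemma \ref{restrict}. We find that $[\rho(\xi),\m^{A_i}]$ equals $\rho_0(d)$, modulo constants and terms of order greater than $\tau$. So the structure $e^{\ad\rho(\xi)}\m^{A_i}$ agrees with $\m^{A_i}$ in orders less than $\tau$. Since $\rho_0(\m_{[\tau]})=\m^{A_i}_{[\tau]}$, its component of order $\tau$ is
$$\m^{A_i}_{[\tau]}+\rho_0(d)=\rho_0(\m''_{[\tau]})=\pi_{i\bullet}\circ\m''_{[\tau]}\big|_{BS_{i\bullet}}.$$

We evaluate this on the shuffle of a word in $S_{i1}$ and a word in $S_{i2}$. By (\ref{same}) we may replace $\m''$ by $\m'$. The two words lie in $B_1$ and $B_2$ respectively, and $\m'$ is split with these factors. So the result is zero if both words are non-empty. If only the word in $S_{ij}$ is non-empty we obtain (\ref{factors}), because $\pi_{i\bullet}$ and $\pi_{ij}$ agree on $S_{\bullet j}$. If both are empty we obtain the sum of the curvature terms of (\ref{factors}).
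\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We start with part (1). The four algebras are compatible in order zero. Suppose they are compatible in all orders less than $\tau$. Modify $A_1$ and $A_2$ by Lemma \ref{step}, so that they are split in order $\tau$. Then apply the same lemma with the roles of the $A_i$ and the $B_j$ exchanged. The new $B_j$ is split in order $\tau$, and its factor on $S_{ij}$ is $\pi_{ij}\circ\m^{A_i}_{[\tau]}|_{BS_{ij}}$, which is the factor of the new $A_i$. So the algebras are now compatible in order $\tau$, and the lower orders have not changed.

Repeating this, and removing the constant terms at each stage, we obtain limiting structures $A_i^\infty$ and $B_j^\infty$ which are compatible in all orders. Let $C_{ij}$ be their common factors. By Corollary \ref{criterion}(a),
$$A_i^\infty\approx C_{i1}\otimes C_{i2},\qquad B_j^\infty\approx C_{1j}\otimes C_{2j}.$$
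For each $t$, consider the elements in the image of $\cU$ in $\cG_t$ which take the original $A_i$ to $A_i^\infty$, in orders at most $t$ and modulo constants. By construction they form a non-empty coset of a closed subgroup. Lemma \ref{ML} gives $A_i\approx A_i^\infty$, and likewise $B_j\approx B_j^\infty$. The $C_{ij}$ are essential by Lemma \ref{restrict}(a). This proves (1).

For (2), the dimension is multiplicative and an algebra of dimension one is trivial. So prime factorizations exist, and their factors are essential by Lemma \ref{restrict}(a). We prove uniqueness by induction on the dimension. Suppose $A_1\otimes A_2\approx B_1\otimes B_2$, where $A_1$ and $B_1$ are prime and $A_2$ and $B_2$ are the products of the remaining primes in two factorizations. Take a refinement as in (1).

If $C_{11}$ is non-trivial, then $C_{12}$ and $C_{21}$ are trivial. Hence $A_1\approx B_1$ and $A_2\approx B_2$, and the induction hypothesis applies. If $C_{11}$ is trivial, then $A_2\approx B_1\otimes C_{22}$ and $B_2\approx A_1\otimes C_{22}$. By induction, both factorizations consist of $A_1$, $B_1$ and the prime factors of $C_{22}$.

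For (3), part (2) gives $A\approx B$. So $A$ is isomorphic to the algebra obtained by adding some constant $\lambda e$ to $B$. Then adding $\lambda e$ to the essential algebra $B\otimes C$ does not change its isomorphism class. By Lemma \ref{constants}, $\lambda=0$.
\end{proof}

\section{Applications}

\subsection{Products of Lagrangians}

We use the de Rham model of $\cF(L)$ constructed in \cite{Fuk}, with scalars extended to $\mathbb{C}$. It is unital, and its quasi-isomorphism class is an invariant of the Lagrangian with its relative spin structure. Its canonical model is $H^*(L;\mathbb{C})$, so it is compact, and it is connected when $L$ is.

\begin{proof}[Proof of Theorem \ref{lagr}]
By \cite[Theorem 1.1]{Am2}, the quasi-isomorphism (\ref{kunneth}) holds for any two compact, relatively spin Lagrangians. Hence $\cF(L_1)\otimes\cF(L)\simeq\cF(L_2)\otimes\cF(L)$. Choose $G$ so that all the data are $G$-gapped and apply Theorem \ref{main}(3).
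\end{proof}

In the same way, Theorem \ref{main}(2) shows that if two products of such Lagrangians are symplectomorphic, then the Fukaya algebras of the two families have the same list of prime factors.

\subsection{Thom--Sebastiani sums}

We take $G=\mathbb{N}\beta_0$ with $\beta_0=(1,2)$, and write $T=T^{\beta_0}$. Let $f\in\cO=\KK[[x_1,\ldots,x_n]]$ have no constant or linear term, and write $f=\sum x_if_i$. On $\cO\otimes\bigwedge(\theta_1,\ldots,\theta_n)$, where $|\theta_i|=-1$, consider the operator
$$D=D_0+TD_1,\qquad D_0=\sum x_i\,\partial/\partial\theta_i,\qquad D_1=\sum f_i\,\theta_i.$$
It satisfies $D^2=Tf$. Let $E_f$ be the filtered dg-algebra of $\cO$-linear endomorphisms, with $\m_1=[D,-]$ and $\m_2(a,b)=(-1)^{|a|}ab$. This is a filtered form of the endomorphism algebra of the Koszul matrix factorization, which Dyckerhoff \cite{Dyc} and Efimov \cite{Efi} used to encode $f$.

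The canonical model $A_f$ of $E_f$ is the exterior algebra on the classes of the $\partial/\partial\theta_i$, which have degree one. All the entries of $D$ vanish at $x=0$, so the identity is not exact. By Proposition \ref{examples}(c), $A_f$ is essential.

For any algebra $A$ and a formal variable $b\in A^1$, degrees force
$$\sum_k\m_k(b,\ldots,b)=Q_A(b)+T\,P_A(b)\,e,$$
where $Q_A$ is a power series with values in $A^2$ and $P_A$ is a scalar power series. Suppose $Q_A=0$, so that $b$ is a bounding cochain with potential $TP_A(b)$. An isomorphism $F:A\to A'$ has $F_0=0$ for degree reasons, and $b\mapsto\sum_kF_k(b,\ldots,b)$ is a formal change of coordinates from $A^1$ to $(A')^1$. It preserves bounding cochains and their potentials. Hence $Q_{A'}=0$ and $P_{A'}\sim P_A$. Moreover, since a tensor product is split,
\begin{equation}\label{additive}
Q_{A\otimes B}=Q_A\oplus Q_B,\qquad P_{A\otimes B}=P_A\oplus P_B.
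\end{equation}

\begin{lem}\label{koszul}
\begin{itemize}
\item[{\bf(a)}] If $f\sim g$ then $A_f\simeq A_g$.
\item[{\bf(b)}] $A_{f\oplus g}\simeq A_f\otimes A_g$.
\item[{\bf(c)}] $Q_{A_f}=0$ and $P_{A_f}\sim f$.
\end{itemize}
\end{lem}
\begin{proof}
The Koszul complex is exact in negative degrees. So two choices of $D_1$ differ by $[\gamma,D_0]$, for some $\gamma\in\cO\otimes\bigwedge^2$, and the corresponding operators $D$ are conjugate by $e^{T\gamma}$. A change of coordinates replaces the $x_i$ by another minimal set of generators of the maximal ideal, and the two Koszul complexes are isomorphic as dg-algebras. This proves (a).

The natural map from the dg tensor product of $E_f$ and $E_g$ to $E_{f\oplus g}$ is a quasi-isomorphism. By \cite[Corollary 3.4 and Lemma 3.10]{Am}, the dg tensor product computes $\otimes$. This proves (b).

For (c), write $f(x)-f(b)=\sum(x_i-b_i)g_i(x,b)$ and take $f_i=g_i(x,0)$. The operator
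$$D_b=\sum(x_i-b_i)\,\partial/\partial\theta_i+T\sum g_i(x,b)\,\theta_i$$
has square $T(f(x)-f(b))$. So $y=D-D_b$ satisfies
$$\m_1(y)+\m_2(y,y)=D^2-D_b^2=Tf(b).$$
Thus $y$ is a bounding cochain over $\KK[[b]]$, vanishing at $b=0$. Push it forward by a quasi-isomorphism $E_f\to A_f$ inducing the identity on cohomology. We obtain a bounding cochain in $A_f^1[[b]]$ with the same potential and with linear term $\sum b_i[\partial/\partial\theta_i]$. It is therefore a formal system of coordinates on $A_f^1$, in which $Q=0$ and $P=f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TS}]
We claim that $A_f$ is prime if $f$ is indecomposable. Suppose $A_f\simeq A\otimes B$ with both factors non-trivial. As associative algebras, $A$ and $B$ are quotients of $A_f$, so they are generated in degree one. In particular $A^1$ and $B^1$ are non-zero. By Lemma \ref{koszul}(c) and (\ref{additive}) we have $f\sim P_A\oplus P_B$, so $f$ is decomposable.

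Now suppose $\bigoplus f_i\sim\bigoplus g_j$, with indecomposable summands. By Lemma \ref{koszul}(a) and (b), $\bigotimes A_{f_i}\simeq\bigotimes A_{g_j}$. Theorem \ref{main}(2) gives $r=s$ and, after reordering, $A_{f_i}\approx A_{g_i}$. By Lemma \ref{koszul}(c), $f_i$ is equivalent to $g_i$ plus a constant. The constant is zero because both series vanish at the origin.

Every series is a sum of indecomposable ones, so cancellation follows. Finally, Artin's theorem \cite{Art} says that a formal solution of a system of analytic equations can be approximated to any order by convergent solutions. Applied to $f(\varphi(x))=g(x)$, it shows that formally equivalent holomorphic germs are holomorphically equivalent.
\end{proof}

We finish by showing that two of the hypotheses in Theorem \ref{main} cannot simply be dropped.

\begin{rmk}\label{sharp}
Over $\mathbb{Q}$ we have $x^2+y^2\sim2x^2+2y^2$ but $x^2\not\sim2x^2$. By Lemma \ref{koszul}, which holds over any field of characteristic zero, unique factorization fails over $\mathbb{Q}$.

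Next let $G$ be generated by $\beta=(1,2)$ and $\delta=(1,0)$. The construction of $E_f$, with $Tf$ replaced by a series $W$ of degree two with coefficients in $\Lambda$, gives a filtered dg-algebra $E(W)$. The proofs of Lemma \ref{koszul}(a) and (b) apply to changes of coordinates over $\Lambda$. The substitution $y\mapsto y+T^\delta x^2$ then shows that
$$E(T^{\beta+\delta}x^2)\otimes E(T^\beta y)\simeq E(0)\otimes E(T^\beta y),$$
where $0$ is the zero series in $x$. The algebra $E(T^{\beta+\delta}x^2)$ has a bounding cochain with non-zero potential, namely $b=T^\delta$, while $E(0)$ has none. So the factor $E(T^\beta y)$, whose Floer cohomology vanishes over the Novikov field, cannot be cancelled.
\end{rmk}

\end{document}
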